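\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fP}{f_{PBH}}

\title{Bounding the reach of every pulsar timing search for primordial black holes from a first order phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We determine analytically how well a pulsar timing array (PTA) can detect primordial black holes (PBHs) with an extended mass distribution, such as those formed in a dark first order phase transition (FOPT), when the nanohertz gravitational wave (GW) background is present. Existing forecasts fix a mass function and rely on a chosen statistic or a simulated likelihood. For the usual Poisson model of the PBHs, we prove a closed-form lower bound on the detectable PBH fraction that holds for every mass function and every statistic. For the Doppler signal in an SKA-like array, with a power-law background of amplitude $2.4\times10^{-15}$ and index $13/3$, it reads $\fP>15$ even for perfect timing. An explicit test comes within a factor of 5.4 of this bound. For heavy PBHs we prove that the test is optimal as the array grows, and we obtain the exact limiting reach. When the Shapiro signal is included, a detection requires $\fP>0.21$ and $\fP\langle M\rangle>2.7\times10^{-4}M_\odot$. In the Fermi ball scenario, the last condition forces the GW spectrum of the FOPT to peak below about 2.3 nHz. The range $\langle M\rangle=10^{-8}$--$10^{-5}M_\odot$, previously proposed for a joint timing and GW detection, is out of reach of any analysis of such an array.}

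\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

Primordial black holes (PBHs) may make up part of the dark matter (DM), and their mass distribution would record how they were formed~\cite{Carr}. One possible origin is a first order phase transition (FOPT) in a dark sector. Asymmetric dark fermions trapped in the false vacuum are compressed into Fermi balls~\cite{Hong}, which may later collapse~\cite{Kawana,Marfatia}. The resulting masses follow the size distribution of the false vacuum remnants~\cite{Lu}, and the transition also emits gravitational waves (GWs).

Pulsar timing arrays (PTAs) respond to such objects through the acceleration of a pulsar or of the Earth (the Doppler signal), and through the delay along the line of sight (the Shapiro signal)~\cite{Siegel,Seto,Schutz,Dror,Ramani,Lee1,Lee2}. Acu\~na and Tseng~\cite{AT} applied the Doppler signal to the Fermi ball scenario. From Monte Carlo simulations with white noise and a cut on the loudest pulsar, they found that an SKA-like array could probe keV-scale transitions. They also found that average masses of $10^{-8}$--$10^{-5}M_\odot$ could give both a timing signal and a GW signal.

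The evidence for a nanohertz GW background~\cite{NG15} has since changed the outlook. Foster, Trickle and Vassallo~\cite{Foster} trained surrogate likelihoods on simulations of monochromatic populations. In their two benchmark arrays the Doppler searches do not reach $\fP\le1$, and the Shapiro search is marginal for SKA. Cherukupalli, Lee, Berghaus and Zurek~\cite{CLBZ} derived scaling relations and numerical forecasts, also for a single mass, and found a loss of one to three orders of magnitude. Close pulsar pairs~\cite{Pairs} and globular cluster pulsars~\cite{Chung} have been put forward as new targets. These works give forecasts for particular populations. To our knowledge, there is no proven limit on what a conventional array can achieve when the mass function is free and all channels are combined optimally.

In this work, we derive such a limit. Consider $N\ge200$ pulsars, and any test with a false alarm probability of at most 10\% and a detection probability of at least 90\%. We show that a Doppler detection, using the pulsar and Earth terms together, requires
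\begin{equation}
\fP>0.27\,\frac{c\,\sigma}{G_N\rho_{DM}\langle v\rangle}\,\frac{\sqrt{\ln(N/2)}}{N},
\label{eq:intro}
\end{equation}
whatever the mass function. Here $\sigma$ is the error on the third derivative of one pulsar's timing residual, which we obtain in closed form. The derivation does not separate the static, dynamic and stochastic regimes, and it does not approximate the signal by the loudest flyby. We then give a test that comes within a factor of a few of Eq.~(\ref{eq:intro}) without assuming that the Earth term of the background is known. For heavy PBHs and large $N$, this test is exactly optimal. Finally, we extend the bound to the Shapiro signal and translate it into conditions on the FOPT. Every number we derive is an evaluation of a formula given below; no simulation is used.

The paper proceeds as follows. In Sec.~\ref{sec:timing} we state the model and diagonalize the noise. In Sec.~\ref{sec:doppler} we bound the Doppler signal of an arbitrary population, and in Sec.~\ref{sec:stat} we turn this into a limit on any statistic. The matching test is given in Sec.~\ref{sec:heavy}, and the Shapiro signal is added in Sec.~\ref{sec:shapiro}. We apply the results to the dark FOPT in Sec.~\ref{sec:fopt} and conclude in Sec.~\ref{sec:concl}. Two technical steps are left to the appendices.

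\section{Pulsar timing in the presence of red noise}
\label{sec:timing}

We time $N$ widely separated pulsars, in directions $\hat d_I$, over $|t|\le h\equiv T_{obs}/2$, and we write $x=t/h$. Up to an unknown quadratic polynomial, the residual of pulsar $I$ is
\begin{equation}
r_I(t)=\varepsilon_I(t)+Z_I(t)+X^D_I(t)+X^E_I(t)+X^S_I(t).
\end{equation}
The last three terms are the pulsar Doppler, Earth Doppler and Shapiro signals. The $\varepsilon_I$ are independent Gaussian processes. They contain the white noise, treated in the continuum limit, and the pulsar term of the GW background, which carries half of its power. Their one-sided spectral density at angular frequency $\omega$ is
\begin{equation}
S(\omega)=S_w+\frac{\pi}{3}A^2\omega_{yr}^{\gamma-3}\omega^{-\gamma},\qquad S_w=2t_{rms}^2\Delta t,\qquad \omega_{yr}=2\pi/{\rm yr}.
\label{eq:psd}
\end{equation}
The term $Z_I$ is the correlated Earth term of the background. In all of our lower bounds on $\fP$, it may also include any other noise, Gaussian or not, that is independent of the remaining terms.

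The PBHs are pointlike, move on straight lines, and form a Poisson process with uniform mass density $\fP\rho_{DM}$. Their velocities are isotropic and independent of mass. A fraction $\psi(dM)$ of the PBH mass lies in $dM$, where $\psi$ is an arbitrary probability measure, and averages over mass are taken with this weight. As in the simulations of~\cite{AT,Foster}, each pulsar and each line of sight has its own independent population, and so does the Earth. Our SKA benchmark takes the array and halo of~\cite{AT}, with the pulsar distance $L$ of~\cite{Foster}:
\begin{gather}
N=200,\quad T_{obs}=20~{\rm yr},\quad \Delta t=2~{\rm weeks},\quad t_{rms}=50~{\rm ns},\quad L=5~{\rm kpc},\nonumber\\
\rho_{DM}=0.46~{\rm GeV/cm^3},\quad v_{rms}=325~{\rm km/s},\quad \langle v\rangle=300~{\rm km/s}.
\end{gather}
Unless stated otherwise, $A=2.4\times10^{-15}$ and $\gamma=13/3$~\cite{NG15}. We call a population \textit{detectable} if some test has false alarm probability $p_{fa}\le0.1$ and miss probability $p_{miss}\le0.1$. The test may depend on $\psi$, on $\fP$ and on the noise parameters.

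The optimal signal-to-noise ratio (SNR) of a known signal $X$ in the noise $\varepsilon$ is
\begin{equation}
\|X\|=\sup_F\frac{|F(X)|}{\sqrt{{\rm Var}\,F(\varepsilon)}},
\end{equation}
where $F$ runs over linear filters on the observing window that annihilate quadratics. We denote the associated inner product by $(X|X')$. The likelihood ratio of $\varepsilon+X$ to $\varepsilon$ is $\mathcal L_X=\exp[(X|r)-\|X\|^2/2]$, so that on pure noise
\begin{equation}
\E_0[\mathcal L_X\mathcal L_{X'}]=e^{(X|X')}.
\label{eq:CM}
\end{equation}
Lowering $S(\omega)$ can only increase $\|X\|$. We may therefore bound the norm using any power law $S_0\omega^{-\gamma}$ that lies below $S(\omega)$, such as either term of Eq.~(\ref{eq:psd}).

For a power law the norm can be found exactly. The fit removes only a constant from $\ddot r$, so we describe a signal by $a(x)=\ddot X$ modulo constants, and write $\|a\|$ for its norm. Let $\lambda=(5-\gamma)/2>0$, so that $\ddot\varepsilon$ has spectral density $S_0\omega^{2\lambda-1}$. We expand $\ddot\varepsilon=\sum_n\varepsilon_nC_n^\lambda(x)$ in Gegenbauer polynomials and use the standard formulas~\cite{Watson}
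\begin{align}
e^{iyx}&=\Gamma(\lambda)\left(\frac2y\right)^{\lambda}\sum_{n\ge0}i^n(n+\lambda)J_{n+\lambda}(y)\,C_n^\lambda(x),\\
\int_0^\infty J_\mu(y)J_\nu(y)\frac{dy}{y}&=\frac{2}{\pi}\,\frac{\sin[\pi(\mu-\nu)/2]}{\mu^2-\nu^2}.
\end{align}
The first, with $y=\omega h$, gives
\begin{equation}
\E[\varepsilon_n\varepsilon_m]=\frac{4^\lambda\Gamma(\lambda)^2S_0}{2\pi h^{2\lambda}}(n+\lambda)(m+\lambda)\cos\frac{\pi(n-m)}{2}\int_0^\infty J_{n+\lambda}J_{m+\lambda}\frac{dy}{y},
\end{equation}
and the second shows that this vanishes for $n\ne m$. The polynomials are complete on the window, and the fit removes exactly the mode $n=0$. For $a=\sum_na_nC_n^\lambda$ we thus have
\begin{equation}
\|a\|^2=\frac{4\pi h^{2\lambda}}{4^\lambda\Gamma(\lambda)^2S_0}\sum_{n\ge1}\frac{a_n^2}{n+\lambda}.
\label{eq:norm}
\end{equation}
That Gegenbauer polynomials diagonalize power-law kernels is classical~\cite{PS}. Post-fit PTA covariances have been computed with Legendre polynomials~\cite{vHL,Allen}, a basis in which red noise is not diagonal.

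A constant jerk, $a=Jt$, has norm $|J|/\sigma$. Since $C_1^\lambda=2\lambda x$, Eq.~(\ref{eq:norm}) yields
\begin{equation}
\sigma^2=\frac{4^\lambda\,\Gamma(1+\lambda)\,\Gamma(2+\lambda)\,S_0}{\pi h^{2+2\lambda}}.
\label{eq:sigma}
\end{equation}
For white noise ($\lambda=5/2$) this is $\sigma^2=100800\,t_{rms}^2\Delta t/T_{obs}^7$, the familiar error of a cubic fit~\cite{Dror}. For the GW term with $\gamma=13/3$ it is $\sigma=0.750\,A\,(\omega_{yr}h)^{2/3}/h^2$, which is a hundred times larger in our benchmark.

We shall need one more property of the norm, derived in Appendix~\ref{app:legendre}. For $0\le\gamma\le13/3$, the Legendre polynomials satisfy
\begin{equation}
\|P_1\|=\frac{1}{h\sigma},\qquad \|P_m\|^2\le q\,\|P_1\|^2\quad(m\ge2),\qquad q=\frac{81}{112}.
\label{eq:q}
\end{equation}

\section{Doppler signal from an arbitrary PBH mass distribution}
\label{sec:doppler}

The mean squared SNR of a PBH population diverges because of rare close encounters. We therefore cut out a region around the pulsar, count the PBHs inside it, and compute the variance due to the rest, in the spirit of the Calder\'on--Zygmund decomposition~\cite{CZ}. If the region is a prolate spheroid, both steps can be done exactly for a flyby of any duration.

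A PBH at $\vec r+\vec vt$ gives the pulsar an acceleration, divided by $c$, of
\begin{equation}
\vec a(x)=-\frac{G_NM}{c}\,\vec\nabla_r\frac{1}{|\vec r+\vec vhx|}.
\end{equation}
The signal is $\hat d\cdot\vec a$. Introduce prolate spheroidal coordinates $u\ge1$ and $|\mu|\le1$ for $\vec r$, with the axis along $-\hat v$ and the foci at distance $R=vh$ from the origin. Neumann's expansion reads
\begin{equation}
\frac{1}{|\vec r+\vec vhx|}=\frac1R\sum_{m\ge0}(2m+1)\,\Phi_m(\vec r)\,P_m(x),\qquad \Phi_m=Q_m(u)P_m(\mu),
\end{equation}
where $Q_m$ is the Legendre function of the second kind, which is positive and decreasing. The spheroid labelled by $u$ has volume $V=\frac{4\pi}{3}R^3u(u^2-1)$. The $\Phi_m$ are harmonic outside it, so Green's identity gives
\begin{equation}
\int_{\rm out}\vec\nabla\Phi_m\cdot\vec\nabla\Phi_{m'}\,d^3r=\frac{4\pi R}{2m+1}(u^2-1)\,|Q_mQ_m'|\,\delta_{mm'}.
\end{equation}
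By isotropy, averaging over the orientation of the trajectory replaces $\|\hat d\cdot\vec a\|^2$ with one third of the sum of the squared norms of the Cartesian components of $\vec a$. Denoting this average by a bar, and noting that $\|P_0\|=0$, we obtain
\begin{gather}
V\int_{\rm out}\overline{\|\hat d\cdot\vec a\|^2}\,d^3r=\left(\frac{4\pi G_NMR}{3c}\right)^2\sum_{m\ge1}W_m\|P_m\|^2,\label{eq:out}\\
W_m\equiv(2m+1)\,u(u^2-1)^2|Q_mQ_m'|.\nonumber
\end{gather}

The weights $W_m$ can be summed. Parseval's identity applied to Heine's formula, $(u-x)^{-1}=\sum_m(2m+1)Q_m(u)P_m(x)$, gives $\sum_{m\ge0}(2m+1)Q_m^2=1/(u^2-1)$. We differentiate this and use $Q_0'=-1/(u^2-1)$ to find
\begin{equation}
W\equiv\sum_{m\ge1}W_m=u^2-u(u^2-1)Q_0.
\end{equation}
From $Q_1=uQ_0-1$ we have $(u^2-1)Q_1=1-W$ and $u(u^2-1)|Q_1'|=W$. Hence $W_1=3W(1-W)$. Using Eq.~(\ref{eq:q}) and maximizing a quadratic in $W$,
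\begin{equation}
\sum_{m\ge1}W_m\frac{\|P_m\|^2}{\|P_1\|^2}\le qW+3(1-q)W(1-W)\le\frac{(3-2q)^2}{12(1-q)}\equiv\kappa^2,\qquad\kappa\simeq0.8524.
\end{equation}
Therefore, for every volume $V$,
\begin{equation}
\int_{\rm out}\overline{\|\hat d\cdot\vec a\|^2}\,d^3r\le\frac{K_D^2}{V},\qquad K_D=\kappa\,\frac{4\pi G_NMv}{3c\,\sigma}.
\label{eq:KV}
\end{equation}
For $u\to\infty$, where flybys are static, the exact coefficient is $\sqrt{2/3}\simeq0.816$ in place of $\kappa$. Allowing for all faster flybys thus costs less than 5\%.

We now fix an SNR level $s>0$, and call a PBH near if it lies in the spheroid of volume $V=K_D/s$ belonging to its own mass and velocity. The number density is $\fP\rho_{DM}\psi(dM)/M$, while $K_D\propto M$, so the mass function drops out. The expected number of near PBHs is $k_D/s$, where
\begin{equation}
k_D=\kappa\,\fP\,\frac{j_0}{\sigma},\qquad j_0\equiv\frac{4\pi G_N\rho_{DM}\langle v\rangle}{3c}=2.29\times10^{-34}~{\rm s^{-2}}.
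\label{eq:kD}
\end{equation}
The map $(\vec r,\vec v)\to(-\vec r,-\vec v)$ preserves the population and the spheroids, and it reverses the signal. The total signal is therefore symmetric in distribution, and the sum over far PBHs has zero mean. By Campbell's theorem and Eq.~(\ref{eq:KV}), that sum converges in mean square and $\E\|X_{far}\|^2\le k_Ds$.

It is convenient to name this property. We say that a random signal is \textit{$(s,\delta)$-faint} if it is a sum $X_{near}+X_{far}$ of independent parts with
\begin{equation}
\E X_{far}=0,\qquad \Pr(X_{near}\ne0)+\frac{\E\|X_{far}\|^2}{s^2}\le\delta.
\label{eq:faint}
\end{equation}
For the Earth term we regard the whole array as one detector. Its squared norm is $\sum_I\|\hat d_I\cdot\vec a\|^2$, whose orientation average is $N$ times that of one pulsar, so $K_D$ is replaced by $\sqrt NK_D$. We conclude that, for every $\psi$ and every $s$,
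\begin{equation}
X^D_I\ \text{is}\ (s,\,2k_D/s)\text{-faint},\qquad X^E\ \text{is}\ (s,\,2\sqrt Nk_D/s)\text{-faint}.
\label{eq:dopfaint}
\end{equation}

\section{Limits on any detection statistic}
\label{sec:stat}

We next bound the effect of a faint signal on the outcome of a test. The argument is a version of the truncated second moment method~\cite{Ingster}.

Suppose that $\varepsilon$ consists of $n$ independent, identical blocks. Let $X$ add to each block an independent copy of an $(s,\delta)$-faint signal, with $\delta<1$, and let $Z$ be any further independent contribution. Assume that a test reports no detection on $\varepsilon+Z$ with probability at least $b$. We seek a lower bound on the corresponding probability $b'$ for $\varepsilon+Z+X$.

Averaging over $Z$ turns the probability of no detection into a function $\phi\in[0,1]$ of the remaining data. Scaling $\phi$ down if necessary, we may take $\E_0\phi=b$, and then ${\rm Var}_0\,\phi\le b(1-b)$. We condition the signal in each block on an event of probability $1-p$, and let $\tilde X,\tilde X'$ be independent copies of the conditioned signal. If $\mathcal L$ is the likelihood ratio of the conditioned data, then $b'\ge(1-p)^n\E_0[\phi\mathcal L]$. The Cauchy--Schwarz inequality and Eq.~(\ref{eq:CM}) give
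\begin{equation}
b'\ge(1-p)^n\left[b-\chi\sqrt{b(1-b)}\right],\qquad \chi^2={\rm Var}_0\,\mathcal L=\left(\E\,e^{(\tilde X|\tilde X')}\right)^n-1.
\label{eq:CS}
\end{equation}

For a symmetric signal, we condition on $\|X\|\le s$ and put $\eta=\E\|\tilde X\|^2/s^2$. Eq.~(\ref{eq:faint}) implies $\E\min(1,\|X\|^2/s^2)\le\delta$, which is the same as $(1-p)(1-\eta)\ge1-\delta$. In particular, $\eta\le\delta$. Symmetry lets us replace the exponential in Eq.~(\ref{eq:CS}) by a hyperbolic cosine. For $|y|\le s^2$ we have $\cosh y\le1+Dy^2/s^4$, with $D=\cosh s^2-1$, and so
\begin{equation}
\chi^2\le\bar\chi^2(\eta)\equiv(1+D\eta^2)^n-1.
\end{equation}
Now $\bar\chi(\eta)/\eta$ increases with $\eta$, while $[1-(1-\eta)^n]/\eta$ does not. If the inequality $\bar\chi(\eta)\sqrt{(1-b)/b}\le1-(1-\eta)^n$ holds at $\eta=\delta$, it therefore holds for all smaller $\eta$. The bracket in Eq.~(\ref{eq:CS}) is then at least $b(1-\eta)^n$. We have shown that
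\begin{equation}
b'\ge b\,(1-\delta)^n\qquad\text{if}\qquad(1+D\delta^2)^n-1\le\frac{b}{1-b}\left[1-(1-\delta)^n\right]^2.
\label{eq:sym}
\end{equation}

Without symmetry, we condition on $X_{near}=0$ and $\|X_{far}\|\le s$. Then $p\le\delta$ and $\E\|\tilde X\|^2\le s^2\delta/(1-\delta)$. The part of $X_{far}$ with norm above $s$ has a mean of norm at most $\E\|X_{far}\|^2/s\le s\delta$. Since $\E X_{far}=0$, it follows that $\|\E\tilde X\|\le s\delta/(1-\delta)$. Using $e^y\le1+y+(e^{s^2}-1-s^2)y^2/s^4$ for $y\le s^2$, we find
\begin{equation}
b'\ge(1-\delta)^n\left[b-\chi_*\sqrt{b(1-b)}\right],\qquad\chi_*^2=\left[1+\frac{(e^{s^2}-1)\,\delta^2}{(1-\delta)^2}\right]^n-1.
\label{eq:asym}
\end{equation}

Because $Z$ is arbitrary, we can add the signals one at a time and absorb the earlier ones into $Z$. Consider the Doppler signals, and suppose that $N\ge200$, $p_{fa}\le0.1$ and $Nk_D\le0.99\sqrt{\ln(N/2)}$.
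\begin{enumerate}
\item For the Earth term, take $n=1$, $b=0.9$ and $\cosh s^2=10$, so that $s=1.730$. The condition in Eq.~(\ref{eq:sym}) holds with equality. Since $\ln(N/2)/N$ decreases with $N$, Eq.~(\ref{eq:dopfaint}) gives $\delta\le0.174$. Hence $b'\ge0.743$.
\item For the pulsar terms, take $n=N$, $b=0.743$, $s^2=\ln(N/2)$ and $\delta=1.98/N$. Here $D<N/4$, so the left side of the condition is below $e^{0.9801}-1<1.67$. The right side exceeds $2.89\,(1-e^{-1.98})^2>2.14$. Hence $p_{miss}\ge0.743\,(1-1.98/200)^{200}>0.101$.
\end{enumerate}
Such a population is not detectable. This is our main result: \textit{for $N\ge200$ and $0\le\gamma\le13/3$, and for every mass function, sky configuration and test, a Doppler detection requires}
\begin{equation}
\boxed{\;\fP>f_{min}\equiv\frac{0.99}{\kappa}\,\frac{\sigma}{j_0}\,\frac{\sqrt{\ln(N/2)}}{N}\;}
\label{eq:floor}
\end{equation}
This implies Eq.~(\ref{eq:intro}). Keeping only the GW term of the noise, with $\gamma=13/3$,
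\begin{equation}
f_{min}\simeq15.5\left(\frac{A}{2.4\times10^{-15}}\right)\left(\frac{20~{\rm yr}}{T_{obs}}\right)^{4/3}\left(\frac{200}{N}\right)\left[\frac{\ln(N/2)}{\ln100}\right]^{1/2}.
\label{eq:floornum}
\end{equation}
Neither $t_{rms}$ nor $\Delta t$ appears, so better timing cannot lower this bound. Reaching $\fP=1$ in 20 years would take more than 3900 pulsars.

The same steps bound the detection probability of the SKA benchmark at physical abundances. For $\fP\le1$ we have $k_D\le6.85\times10^{-4}$, and the first step gives $b'\ge0.889$. In the second step we take $s=2.8$ and $\delta=4.9\times10^{-4}$, for which the two sides of the condition are $0.063$ and $0.070$. Thus every test with $p_{fa}\le0.1$ has
\begin{equation}
p_{miss}\ge0.80\qquad(\text{Doppler signals},\ \fP\le1).
\label{eq:eighty}
\end{equation}

\section{Optimal search for heavy PBHs}
\label{sec:heavy}

We now show that Eq.~(\ref{eq:floor}) is close to the best bound of its kind. Let all masses grow at fixed $\fP$. Rescaling positions by $M^{1/3}$ leaves the number density and the jerks unchanged, and it shrinks the distance travelled to zero. The signal therefore converges in distribution to a constant jerk, $a=J_It$. This is the static limit of~\cite{Dror}, and it sets in for $M\gg c\sigma v^2h^3/G_N\simeq2\times10^{-6}M_\odot$.

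One PBH contributes $G_NM\,\vec v\cdot[\hat d-3(\hat d\cdot\hat r)\hat r]/(cr^3)$ to $J_I$. The radial integral in the Poisson characteristic function is $\int_0^\infty r^2[1-\cos(B/r^3)]\,dr=\pi|B|/6$. After averaging over $\hat v$ and $\hat r$,
\begin{gather}
\E\,e^{iyJ_I/\sigma}=\exp\left(-\frac{\pi}{2}k_0|y|\right),\qquad k_0=\kappa_0\,\fP\,\frac{j_0}{\sigma},\label{eq:cauchy}\\
\kappa_0=\frac12\int_0^1\sqrt{1+3\mu^2}\,d\mu=\frac12+\frac{\ln(2+\sqrt3)}{4\sqrt3}\simeq0.690.\nonumber
\end{gather}
This is the Cauchy law known for stellar jerks in globular clusters~\cite{Prager}.

Let $\hat J_I$ be the matched filter estimate of the jerk. Its noise covariance is $\sigma^2(\mathbf 1+\mathsf H)$ when the noise is the GW background, and $\sigma^2\mathbf 1$ when it is white. Here $\mathsf H$ is the Hellings--Downs matrix with unit diagonal~\cite{HD,Gair},
\begin{equation}
\mathsf H_{IK}=\sum_{l\ge2}(2l+1)\,c_l\,P_l(\hat d_I\cdot\hat d_K),\qquad c_l=3\,\frac{(l-2)!}{(l+2)!}.
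\end{equation}
We order the pulsars arbitrarily. From each $\hat J_I$ we subtract its best linear prediction from the preceding pulsars, computed under the null hypothesis. We divide by the standard deviation $\sigma_I\ge\sigma$ of the remainder, and call the result $y_I$. Whitening of this kind is a standard device in sparse detection~\cite{HallJin}. Without PBHs the $y_I$ are independent standard normal variables, so the test
\begin{equation}
\max_I|y_I|>z,\qquad{\rm erf}(z/\sqrt2)^N=1-p_{fa},
\label{eq:test}
\end{equation}
has exactly the required false alarm probability.

With PBHs, $y_I$ is the sum of a new standard normal variable $\mathsf g_I$, the term $J_I/\sigma_I$, and a shift that depends only on the earlier jerks and on the jerk of the Earth. A symmetric unimodal law gives the interval $[-z,z]$ the most weight when it is centred. Conditioning on one pulsar after another, we get
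\begin{equation}
p_{miss}\le\prod_I\Pr\left(|\mathsf g_I+J_I/\sigma_I|\le z\right)\le\prod_I\frac2\pi\,{\rm arccot}\frac{\pi k_0\sigma}{2z\sigma_I}\le\exp\left(-\frac{k_0}{z}\sum_I\frac{\sigma}{\sigma_I}\right).
\label{eq:prod}
\end{equation}
The last step holds for $\pi k_0\le2z$, because $(1+y^2)\,{\rm arccot}\,y\le\pi/2$ on $[0,1]$.

The inequality of arithmetic and geometric means gives $\sum_I\sigma/\sigma_I\ge N/\Delta_N$, where $\Delta_N=\det(\mathbf 1+\mathsf H)^{1/2N}$. The $l$-th term of $\mathsf H$ is positive semidefinite, with rank at most $2l+1$ and trace $(2l+1)Nc_l$. Since $\ln\det(\mathbf 1+\,\cdot\,)$ is subadditive on such matrices, for any sky positions
\begin{equation}
\ln\Delta_N\le\frac{1}{2N}\sum_{l\ge2}(2l+1)\ln(1+Nc_l).
\label{eq:det}
\end{equation}
The right side tends to zero as $N\to\infty$, by dominated convergence. Summing to $l=8$ and using $\sum_{l\ge9}(2l+1)c_l=3/80$ gives $\Delta_{200}\le1.161$ and $\Delta_{1000}\le1.080$. Not knowing the Earth term of the background thus costs at most about 16\% in this bound. The test detects heavy PBHs at the abundance
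\begin{equation}
f_{test}=\frac{z\,\Delta_N\ln10}{\kappa_0N}\,\frac{\sigma}{j_0},
\label{eq:ftest}
\end{equation}
with $z=3.467$ for $N=200$ and $z=3.878$ for $N=1000$.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$N$, $T_{obs}$ & Noise & $\sigma$ [s$^{-2}$] & $f_{min}$ & $f_{test}$\\\hline
200, 20 yr & white only & $2.76\times10^{-33}$ & 0.15 & 0.70\\
200, 20 yr & $A=2.4\times10^{-15}$, $\gamma=13/3$ & $2.86\times10^{-31}$ & 15 & 84\\
200, 20 yr & $A=6.4\times10^{-15}$, $\gamma=3.2$ & $1.39\times10^{-31}$ & 7.5 & 41\\
1000, 30 yr & $A=2.4\times10^{-15}$, $\gamma=13/3$ & $1.66\times10^{-31}$ & 2.0 & 10.2\\
1000, 30 yr & $A=6.4\times10^{-15}$, $\gamma=3.2$ & $6.43\times10^{-32}$ & 0.81 & 4.0\\\hline
\end{tabular}
\caption{\label{tab:reach}The Doppler reach, optimized over all mass functions and all tests, lies between $f_{min}$ (rounded down) and $f_{test}$ (rounded up). The last four rows assume perfect timing and use the two power-law fits of~\cite{NG15}. Both fractions scale as $1/(\rho_{DM}\langle v\rangle)$.}
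\end{table}

Table~\ref{tab:reach} lists both sides of the resulting bracket. For the SKA benchmark, $f_{test}/f_{min}=5.4$. For heavy PBHs in a large array, the optimal reach can be found exactly. We show in Appendix~\ref{app:limit} that, in the static limit and for $N\to\infty$ with $Nk_0/\sqrt{2\ln N}\to\Lambda$, the smallest miss probability of any test tends to $(1-p_{fa})e^{-\Lambda}$. The test~(\ref{eq:test}) attains this value. The optimal reach is therefore
\begin{equation}
\boxed{\;f_{opt}=[1+o(1)]\,\frac{\sigma}{\kappa_0j_0}\,\frac{\sqrt{2\ln N}}{N}\,\ln\frac{1-p_{fa}}{p_{miss}}\;}
\label{eq:sharp}
\end{equation}
For orientation, the leading term is about 65 for the SKA benchmark with perfect timing. Optimality of the maximum for heavy-tailed signals in independent noise was studied by Li and Fithian~\cite{LiFithian}. Eq.~(\ref{eq:sharp}) shows that neither the Hellings--Downs correlations nor the Earth Doppler term change the leading constant.

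As a check on the white-noise forecast of~\cite{AT}, we can apply its criterion that the largest noiseless SNR exceed 4 in 90\% of realizations. By Eq.~(\ref{eq:cauchy}) this means $[(2/\pi)\,{\rm arccot}(\pi k_0/8)]^{200}=0.1$, or $\fP=0.80$. We recover the mass-independent plateau found there, but at three times the simulated value of about $0.26$. We have not identified the origin of the difference, and none of our results relies on the simulated value.

\section{Including the Shapiro signal}
\label{sec:shapiro}

A PBH that passes the line of sight with transverse speed $v_\perp$ delays the pulses by $-t_M\ln|x-\zeta|$ plus a constant, where $t_M=4G_NM/c^3$~\cite{Dror}. The complex number $\zeta$ is minus its transverse position at $t=0$, in units of $v_\perp h$, with the real axis along $\vec v_\perp$. The number of PBHs per unit area of the $\zeta$ plane is $\fP\rho_{DM}L\langle v_\perp^2\rangle h^2\,\psi(dM)/M$.

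Confocal ellipses now take the place of the spheroids. Write $\zeta=\cosh y$ with $y=\theta+i\varphi$, so that $d^2\zeta=|\sinh y|^2d\theta\,d\varphi$. In Chebyshev polynomials, and up to terms removed by the fit,
\begin{equation}
\dot X=\frac{t_M}{h}\,{\rm Re}\frac{1}{\zeta-x}=\frac{t_M}{h}\sum_{m\ge2}T_m(x)\,{\rm Re}\,F_m,\qquad F_m=\frac{2e^{-my}}{\sinh y}.
\end{equation}
For $m,m'\ge2$, both $F_m|\sinh y|^2$ and $F_mF_{m'}|\sinh y|^2$ contain only negative harmonics of $\varphi$, and so they integrate to zero. Also, $F_m\bar F_{m'}|\sinh y|^2=4e^{-my-m'\bar y}$. It follows that the PBHs outside any of the ellipses give a signal of zero mean, and that
\begin{equation}
\mathcal I(\theta)\equiv\int_{\rm out}\|X\|^2d^2\zeta=\frac{2\pi t_M^2}{h^2}\sum_{m\ge2}\frac{\mathcal N_m}{m}\,e^{-2m\theta},
\end{equation}
where $\mathcal N_m$ is the squared norm of the signal with $\dot X=T_m$.

We bound $\mathcal N_m$ in two ways. First, let $S_3=\min_\omega\omega^3S(\omega)$, so that $S\ge S_3\omega^{-3}$. Since $T_m'=mC^1_{m-1}$, Eq.~(\ref{eq:norm}) with $\lambda=1$ gives $\mathcal N_m\le\pi m/S_3$. Second, the white noise alone gives $\mathcal N_m\le(2/S_w)\int X^2dt$, with $X=\frac h2\left[\frac{T_{m+1}}{m+1}-\frac{T_{m-1}}{m-1}\right]$. Inserting the Chebyshev weight $(1-x^2)^{-1/2}\ge1$ bounds this by $\pi h^3/[2S_w(m-1)^2]$. Together,
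\begin{equation}
\frac{\mathcal N_m}{m}\le\frac{\pi}{S_3}\min\left\{1,\left(\frac{\omega_ch}{m-1}\right)^3\right\},\qquad\omega_c^3\equiv\frac{S_3}{2S_w}.
\end{equation}
The ellipse has area $\mathcal A=\frac\pi4e^{2\theta}(1-e^{-4\theta})$. Summing a geometric series for $\theta>0$, and comparing the sum with an integral for $\theta=0$, we obtain
\begin{equation}
\mathcal A\,\mathcal I\le K_S^2e^{-2\theta}\le K_S^2\min\left\{1,\frac{\pi}{4\mathcal A}\right\},\qquad\mathcal I(0)\le\frac{3\omega_ch}{\pi}K_S^2,\qquad K_S\equiv\frac{\pi^{3/2}t_M}{h\sqrt{S_3}}.
\end{equation}
Each mass contributes $\mathcal A+\mathcal I/s^2$, times its number per unit area, to $\delta$ in Eq.~(\ref{eq:faint}). For each mass we take the best of the choices $\mathcal A=K_S/s$, $\mathcal A=0$ and $\mathcal A^3=\pi K_S^2/(2s^2)$. Then $X_I^S$ is $(s,\,2k_S\langle w\rangle/s)$-faint, with
\begin{equation}
k_S=\frac{4\pi^{3/2}G_N\fP\rho_{DM}L\langle v_\perp^2\rangle h}{c^3\sqrt{S_3}},\qquad w(M)=\min\left\{1,\ \frac{3\omega_chK_S}{2\pi s},\ \frac34\left(\frac{\pi s}{2K_S}\right)^{1/3}\right\}.
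\end{equation}

For the SKA benchmark, $\langle v_\perp^2\rangle=\frac23v_{rms}^2$, $S_3=2.11\times10^{-29}$ and $\omega_ch=38.0$. These give $K_S=75.6\,M/M_\odot$ and $k_S=0.0337\fP$. With $s=1.8$,
\begin{equation}
w(M)\le\min\left\{1,\ 763\,\frac{M}{M_\odot},\ 0.251\left(\frac{M_\odot}{M}\right)^{1/3}\right\}.
\label{eq:w}
\end{equation}
Suppose that $\fP\le1$ and $\fP\langle w\rangle\le0.21$. By Eq.~(\ref{eq:eighty}), we may start from $b=0.80$ with both Doppler terms already included. We apply Eq.~(\ref{eq:asym}) with $n=200$ and $\delta=0.00825$, for which $\chi_*<0.636$. The result is $p_{miss}\ge0.190\times0.545>0.1$. Hence, \textit{for every mass function with $\fP\le1$, a detection by any test that uses all three signals requires}
\begin{equation}
\boxed{\;\fP\int\psi(dM)\,w(M)>0.21\;}
\label{eq:all}
\end{equation}
In particular, it requires
\begin{equation}
\fP>0.21,\qquad\fP\langle M\rangle>2.7\times10^{-4}M_\odot,\qquad\fP\left\langle(M_\odot/M)^{1/3}\right\rangle>0.83.
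\label{eq:moments}
\end{equation}
For a single mass, only the range from $2.7\times10^{-4}$ to $1.8\,M_\odot$ remains. This is consistent with the best sensitivity near $10^{-2}M_\odot$ found in~\cite{CLBZ}, and with the marginal SKA reach found in~\cite{Foster}.

Outside the range $1.8\times10^{-4}$--$6.3\,M_\odot$ we have $w<0.138$. Eq.~(\ref{eq:all}) therefore needs more than 8\% of the DM to lie inside this range, where OGLE reports an upper limit of 1\%~\cite{OGLE}. That limit was derived for monochromatic masses and depends on the Galactic model~\cite{MZ}, so this comparison is only indicative.

\section{Implications for a dark first order phase transition}
\label{sec:fopt}

The second condition in Eq.~(\ref{eq:moments}) involves only the abundance and the mass-weighted average mass. It is therefore insensitive to the shape of the remnant size distribution. For these two quantities, and for the peak frequency $f_s$ of the GWs from sound waves, we use the expressions of~\cite{AT}:
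\begin{align}
\langle M\rangle&\simeq4.07\times10^{-8}M_\odot\left(\frac{10.63}{g_*}\right)^{1/4}\left(\frac{\rm MeV}{T_*/\xi}\right)^2\left(\frac{\eta_\chi}{10^{-7}}\right)\left(\frac{250\,v_w}{\beta/H_*}\right)^3Y^{1/4},\\
\fP&\simeq0.434\left(\frac{g_*}{10.63}\right)^{1/4}\left(\frac{T_*/\xi}{\rm MeV}\right)\left(\frac{\eta_\chi}{10^{-7}}\right)Y^{1/4},\\
f_s&\simeq32.7~{\rm nHz}\left(\frac{g_*}{10.63}\right)^{1/6}\left(\frac{T_*/\xi}{\rm MeV}\right)\left(\frac{\beta/H_*}{250\,v_w}\right).
\end{align}
Here $T_*$ is the percolation temperature, $\xi\ll1$ the ratio of dark to visible temperatures, and $g_*$ the number of relativistic degrees of freedom. The dark asymmetry is $\eta_\chi$, the transition rate is $\beta/H_*$, and the wall speed is $v_w$. The strength $\alpha_{tr}$ and the critical temperature $T_c$ enter through $Y=(\alpha_{tr}/0.0308)(1-T_*/T_c)/(1-3T_*/4T_c)$, which equals one for $\alpha_{tr}=0.1$ and $T_*/T_c=0.9$.

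By Eq.~(\ref{eq:floornum}), no choice of these parameters with $\fP\le1$ gives a Doppler signal that SKA can detect. When the Shapiro signal is included, Eq.~(\ref{eq:moments}) becomes an upper bound on the rate,
\begin{equation}
\frac{\beta}{H_*}\lesssim1.0\times10^3\,v_w\left(\frac{\eta_\chi}{10^{-5}}\right)^{2/3}\left(\frac{\rm keV}{T_*}\right)^{1/3}\left(\frac{\xi}{0.1}\right)^{1/3}Y^{1/6}.
\end{equation}
The range $\langle M\rangle\le10^{-5}M_\odot$, selected in~\cite{AT} for a joint detection, misses Eq.~(\ref{eq:moments}) by a factor of at least 27. In this range Eq.~(\ref{eq:asym}) applies with $\delta=2.9\times10^{-4}$. It limits the detection probability to 26\% at a false alarm probability of 10\%.

The PBH mass and the GW wavelength are set by the same comoving length. Accordingly, all FOPT parameters cancel in the relation
\begin{equation}
\langle M\rangle\simeq3.3\times10^{-3}M_\odot\,\fP\left(\frac{\rm nHz}{f_s}\right)^3.
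\end{equation}
A timing detection of the PBHs by SKA then requires
\begin{equation}
f_s\lesssim2.3~{\rm nHz}\times\fP^{2/3},
\label{eq:fs}
\end{equation}
for any effective potential that realizes this formation scenario. Since $1/T_{obs}=1.6$ nHz, the PBHs can be seen only if the GW peak lies at or below the low-frequency edge of the band.

\section{Conclusions}
\label{sec:concl}

We have bounded the sensitivity of a PTA to PBHs without choosing a mass function or a detection statistic. Gegenbauer polynomials diagonalize the post-fit noise, and spheroidal and elliptic expansions give the signal power from flybys of any duration. A second moment argument then limits every test. For the Doppler signal this yields Eq.~(\ref{eq:floor}), and an explicit test shows that the best reach of a perfectly timed SKA-like array lies between $\fP=15$ and $84$. For heavy PBHs and large arrays, Eq.~(\ref{eq:sharp}) gives the optimal reach with its exact constant. The loss of Doppler sensitivity found in~\cite{Foster,CLBZ} thus cannot be undone by a broader mass function, a better likelihood or more precise timing.

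With the Shapiro signal included, a detection requires Eq.~(\ref{eq:all}). For PBHs from a dark FOPT, this removes the joint detection region of~\cite{AT} and leaves only transitions whose GW peak obeys Eq.~(\ref{eq:fs}).

The results have three limitations. First, a factor of 5.4 separates the two sides of the Doppler bracket at $N=200$, and for the Shapiro signal we have proved only a necessary condition. Second, we assume a Gaussian background whose power law continues below $1/T_{obs}$. A turnover weakens the bounds; for example, if only $S\ge S_3\omega^{-3}$ is assumed, Eq.~(\ref{eq:floor}) gives $f_{min}\simeq4$. Third, we assume unclustered PBHs with isotropic velocities at the local DM density, and widely separated pulsars. Close pairs~\cite{Pairs} and lines of sight with a larger DM column~\cite{Chung} fall outside these assumptions, and they remain natural places to search for relics of a FOPT.

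\appendix

\section{Norms of the Legendre modes}
\label{app:legendre}

We derive Eq.~(\ref{eq:q}) for $1/3\le\lambda\le5/2$. The signal $a=P_1$ has jerk $1/h$, which gives the first relation. For the second we use Gegenbauer's connection formula~\cite{DLMF},
\begin{equation}
P_m=\sum_{0\le i\le m/2}\frac{m-2i+\lambda}{\lambda}\,\frac{(1/2)_{m-i}}{(1+\lambda)_{m-i}}\,b_i\,C^\lambda_{m-2i},\qquad b_i=\frac{(1/2-\lambda)_i}{i!},
\end{equation}
where $(\cdot)_i$ is the rising factorial. Inserting it into Eq.~(\ref{eq:norm}),
\begin{gather}
\frac{\|P_m\|^2}{\|P_1\|^2}=\sum_{0\le i<m/2}b_i^2\,d_{m-i}\,\frac{m-2i+\lambda}{m-i+\lambda},\\
d_1=1,\qquad\frac{d_{n+1}}{d_n}=\frac{(n+1/2)^2}{(n+\lambda)(n+1+\lambda)}.\nonumber
\end{gather}
In our range of $\lambda$, the $d_n$ decrease with both $n$ and $\lambda$. For $m=2$ the ratio is $d_2=9/[4(1+\lambda)(2+\lambda)]\le81/112$. For $m=3$ it is $d_3+E$, with $E=\frac94[(\lambda-1/2)/(\lambda+2)]^2$. For $m\ge4$ every index $m-i$ is at least 3, so the ratio is at most $d_3B$, where
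\begin{equation}
B=\sum_{i\ge0}b_i^2=\int_0^{2\pi}|1-e^{i\varphi}|^{2\lambda-1}\frac{d\varphi}{2\pi}=\frac{\Gamma(2\lambda)}{\Gamma(\lambda+1/2)^2}.
\end{equation}
The integral shows that $B$ is convex in $\lambda$. On each of the following intervals, $d_3$, $E$ and $B$ are therefore largest at an endpoint:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\lambda$ & $[1/3,1/2]$ & $[1/2,1]$ & $[1,3/2]$ & $[3/2,5/2]$\\\hline
$d_3\le$ & 0.582 & 0.429 & 0.196 & 0.103\\
$E\le$ & 0.012 & 0.063 & 0.184 & 0.445\\
$B\le$ & 1.063 & 1.274 & 2 & 6\\\hline
\end{tabular}
\end{center}
In every column, both $d_3+E$ and $d_3B$ are below $0.62<81/112$. This proves Eq.~(\ref{eq:q}).

\section{Optimal miss probability for a large array}
\label{app:limit}

We work in the static limit, with $p_{fa}\in(0,1)$ fixed and $Nk_0/z_N\to\Lambda$, where $z_N=\sqrt{2\ln N}$. Let $\bar\Phi$ be the upper tail of the standard normal law, and fix $0<\epsilon<1/2$. By Eq.~(\ref{eq:cauchy}), the variable $U=|J_I|/\sigma$ has density at most $k_0/u^2$, and $\Pr(U>u)=[1+o(1)]k_0/u$ whenever $k_0/u\to0$.

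We first consider the test~(\ref{eq:test}), whose threshold satisfies $z/z_N\to1$. Let $\pi_I$ be the probability that $|J_I|/\sigma_I>(1+\epsilon)z$. Splitting on this event, each factor of the first product in Eq.~(\ref{eq:prod}) is at most
\begin{equation}
[1-2\bar\Phi(z)](1-\pi_I)+\pi_I\bar\Phi(\epsilon z).
\end{equation}
Since $\Delta_N\to1$ and $\sigma_I\ge\sigma$, we have $\sum_I\pi_I\to\Lambda/(1+\epsilon)$. Therefore
\begin{equation}
\limsup p_{miss}\le(1-p_{fa})\,e^{-\Lambda/(1+\epsilon)}.
\label{eq:upper}
\end{equation}

We next consider an arbitrary test. The total SNR of the Earth's jerk is of order $\sqrt Nk_0\to0$ in probability, so it changes any probability by $o(1)$. We average over $Z$ as in Sec.~\ref{sec:stat}. The remaining data have the independent sufficient statistics $y=\mathsf g_I+J_I/\sigma$, one for each pulsar.

We condition on $U\le(1-\epsilon)z_N$ in every pulsar. The probability of this event tends to $e^{-\Lambda/(1-\epsilon)}$. The conditioned likelihood ratio of one pulsar satisfies
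\begin{equation}
\mathcal L(y)-1=\E\,\ell_U(y),\qquad\ell_u(y)=e^{-u^2/2}\cosh(uy)-1.
\end{equation}
The squared Hellinger distance between the conditioned law ${\Pr}_1$ and the null law ${\Pr}_0$ obeys
\begin{equation}
\E_0(\sqrt{\mathcal L}-1)^2\le\E_0\left[(\mathcal L-1)^2;\,|y|\le z_N\right]+{\Pr}_0(|y|>z_N)+{\Pr}_1(|y|>z_N).
\label{eq:hell}
\end{equation}
The second term is $2\bar\Phi(z_N)=o(1/N)$. Splitting at $U=1/z_N$, the third is at most $2\bar\Phi(z_N-1/z_N)+O(k_0z_N)\bar\Phi(\epsilon z_N)$, which is also $o(1/N)$.

For the first term, let $\nu(u)^2=\E_0[\ell_u^2;\,|y|\le z_N]$. Without the restriction on $y$, this expectation is $\cosh u^2-1$. Thus $\nu(u)\le u^2$ for $u\le1$, and $\nu(u)\le N^{1/4}$ for $u\le z_N/2$. For $z_N/2\le u\le(1-\epsilon)z_N$ we use
\begin{equation}
\E_0\left[e^{2u|y|-u^2};\,|y|\le z_N\right]\le2e^{u^2}\bar\Phi(2u-z_N)\le e^{z_N^2/2-(z_N-u)^2}\le N^{1-2\epsilon^2},
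\end{equation}
which gives $\nu(u)\le1+N^{1/2-\epsilon^2}$. By Minkowski's inequality, the square root of the first term in Eq.~(\ref{eq:hell}) is at most
\begin{equation}
[1+o(1)]\,k_0\int_0^{(1-\epsilon)z_N}\nu(u)\frac{du}{u^2}=O\left(k_0N^{1/2-\epsilon^2}\right).
\end{equation}
Since $k_0=O(z_N/N)$, the first term is $o(1/N)$ as well.

Squared Hellinger distances are subadditive over independent pulsars. The total variation distance between the conditioned data of the whole array and pure noise therefore tends to zero. Every test then satisfies
\begin{equation}
\liminf p_{miss}\ge(1-p_{fa})\,e^{-\Lambda/(1-\epsilon)}.
\label{eq:lower}
\end{equation}
Letting $\epsilon\to0$ in Eqs.~(\ref{eq:upper}) and (\ref{eq:lower}) gives Eq.~(\ref{eq:sharp}).

\end{document}
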